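\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\begin{document}
\begin{center}
{\large\bf Rigidity of Kaluza-Klein Type Robertson Walker Models\\ With Dynamical Cosmological Term $\Lambda$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\begin{abstract}
The laws $\Lambda=\alpha(\dot a/a)^2$, $\Lambda=\beta\ddot a/a$ and $\Lambda=8\pi\gamma\rho$ are known to be equivalent in flat Robertson Walker (RW) models. We study them in every dimension $n+1\ge4$ with no symmetry or smallness assumption, and we allow the fluid to rotate. We consider expanding big bang models whose closed spatial sections admit no metric of positive scalar curvature, such as tori. The known relations between the parameters turn out to be the equality cases of sharp inequalities. In five dimensions these are $\alpha\le6\gamma/(1+\gamma)$ and $\alpha(1+\omega-3/\beta)\le3(1+2\omega)$. Equality in either one forces the space time to be RW with Ricci-flat sections. This follows from a rigidity theorem that needs no decay law and no equation of state: if the comoving density is nowhere below the critical density, the model is RW with Ricci-flat sections. A sharp bound on the age of the universe is also obtained.
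\end{abstract}
\noindent PACS: 04.50.+h, 04.20.Cv, 98.80.Jk\\
\noindent Key words: higher dimensional cosmology, variable cosmological term, rotating fluids, rigidity

\section{Introduction}

Many decay laws for the cosmological term have been proposed (see Overduin and Cooperstock \cite{OC}), and it is natural to ask which of them are really different. Following work of Arbab \cite{Arbab}, Ray, Mukhopadhyay and Meng \cite{RMM} showed that $\Lambda\sim(\dot a/a)^2$, $\Lambda\sim\ddot a/a$ and $\Lambda\sim\rho$ give the same flat Robertson Walker (RW) models in four dimensions. Wang and Meng \cite{WM} took this to mean that observations cannot separate the three laws. Pradhan, Khadekar, Patki and Otarod \cite{PKPO} extended the equivalence to the flat five dimensional Kaluza-Klein (KK) type RW metric. For a fluid with $p=\omega\rho$ they found
\begin{equation}\label{old}
\alpha=\frac{3\beta(1+2\omega)}{\beta+\omega\beta-3}=\frac{6\gamma}{1+\gamma}.
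\end{equation}
Later papers treat variable $\Lambda$ in higher dimensions \cite{MGR} and equivalences among larger families of models \cite{GCL,Schemes}. All these results assume a homogeneous and isotropic metric. Fabris, Shapiro and Sol\`a \cite{FSS} studied linear perturbations after expressing the Hubble rate through the expansion of the fluid. We adopt this covariant form of the laws.

A separate line of work connects density with spatial topology. Galloway \cite{Gal} and Galloway, Khuri and Woolgar \cite{GKW} obtained closure theorems for inhomogeneous models, using spatial sections orthogonal to a non-rotating fluid. Barrow and Tipler \cite{BT} and Kleban and Senatore \cite{KS} combined the Hamiltonian constraint with the obstructions to positive scalar curvature. In particular, \cite{KS} bounds the mean curvature of a slice from below, at some point, in terms of the density. The decay laws, however, involve the expansion of the \emph{fluid}. This differs from the mean curvature when the slice is tilted, and a rotating fluid has no orthogonal slices.

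In this paper we prove a converse of the equivalence (\ref{old}) for the full Einstein equations. Under the global hypotheses of Section 2, any solution obeying the first law and one of the other two satisfies an inequality between the parameters. Equality holds exactly for the flat RW models. Homogeneity, isotropy and the absence of rotation are thus conclusions. The main step is to construct slices whose mean curvature equals the expansion of the fluid, and to show that the big bang forces their tilt to vanish.

The field equations and hypotheses are given in Section 2, and the three laws in Section 3. The main theorems are stated in Section 4, and their proof is completed in Sections 5 and 6. Section 7 treats the age of the universe, Section 8 gives examples, and Section 9 contains a discussion.

\section{The Metric and Field Equations}

Let $(M,g)$ be a smooth connected space time of dimension $n+1\ge4$ and signature $(-,+,\dots,+)$. The KK case of \cite{PKPO} is $n=4$. For a perfect fluid with future directed unit velocity $u$, and a function $\Lambda$ on $M$, Einstein's equations are
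\begin{equation}\label{EE}
G=(\mu+P)\,u\otimes u+Pg,\qquad \mu=8\pi\rho+\Lambda,\qquad P=8\pi p-\Lambda .
\end{equation}
All fields are smooth. A dot denotes $\nabla_u$, and $D$ is the gradient projected orthogonally to $u$. With $\theta=\mathrm{div}\,u$, the Bianchi identities give
\begin{equation}\label{cons}
\dot\mu=-(\mu+P)\theta,\qquad (\mu+P)\dot u=-DP .
\end{equation}
The local Hubble rate $H$, the length scale $\ell$ and the total density parameter $\Omega$ are defined by
\begin{equation}\label{defs}
H=\frac{\theta}{n}=\frac{\dot\ell}{\ell},\qquad \Omega=\frac{\mu}{cH^2},\qquad c=\frac{n(n-1)}2 .
\end{equation}
The mean curvature $K$ of a spacelike hypersurface is the divergence of its future unit normal $\nu$.

We call a solution \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(H1)] $M$ is globally hyperbolic. Its Cauchy surface $\Sigma$ is closed and admits no metric of positive scalar curvature.
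\item[(H2)] $\rho+p>0$ and $H>0$, and every flow line has infinite proper length to the future.
\item[(H3)] There is a big bang: $\ell\to0$ and $H\to\infty$ towards the past along every flow line, and the past of every Cauchy surface contains a smooth spacelike Cauchy surface with $K\ge0$.
\end{itemize}
The topological condition in (H1) holds for tori and for all closed manifolds of non-positive sectional curvature \cite{SY,GL}. The last part of (H3) holds for every crushing initial singularity \cite{ES}, where there are Cauchy surfaces with $K\to\infty$ uniformly. No rate or asymptotic form is assumed at the big bang.

By a \emph{flat RW model} we mean a solution with
\begin{equation}\label{RW}
g=-dt^2+a(t)^2g_0,\qquad u=\partial_t,\qquad \Ric(g_0)=0 .
\end{equation}
Here $\ell\propto a$ and $\Omega=1$. If $n=3$, or if $\Sigma$ is a torus, then $g_0$ is flat in the usual sense.

\section{Three Forms of $\Lambda$}

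The covariant forms of the three laws are
\begin{equation}\label{laws}
{\rm (A)}\ \ \Lambda=\alpha H^2,\qquad
{\rm (B)}\ \ \Lambda=\beta\,\frac{\ddot\ell}{\ell}=\beta(\dot H+H^2),\qquad
{\rm (C)}\ \ \Lambda=8\pi\gamma\rho .
\end{equation}
Whenever these laws are used we assume $\Lambda>0$, $\rho>0$ and $p=\omega\rho$ with a constant $\omega>-1$. We put $m=n(1+\omega)$, so that Eq.~(\ref{cons}) gives
\begin{equation}\label{energy}
\dot\mu=-mH(\mu-\Lambda).
\end{equation}

\subsection{Flat RW models}

If $\Omega=1$, law (A) gives $8\pi\rho=(c-\alpha)H^2$. Then Eq.~(\ref{energy}) gives $\dot H=-\varepsilon H^2$ with $\varepsilon=m(c-\alpha)/2c$. Hence (C) holds, and so does (B) if $\varepsilon\neq1$, with
\begin{equation}\label{match}
\alpha=\frac{c\gamma}{1+\gamma},\qquad \alpha\Big(m-\frac{2c}{\beta}\Big)=c(m-2).
\end{equation}
This is the calculation of \cite{RMM,PKPO}. For $n=4$ it gives Eq.~(\ref{old}).

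\subsection{Models with $\Lambda\sim H^2$ and $\Lambda\sim\rho$}

We now drop all symmetry. If (A) and (C) hold, then $\mu=\alpha(1+\gamma)H^2/\gamma$. Together with Eq.~(\ref{energy}) this gives
\begin{equation}\label{AC}
\Omega=\frac{\alpha(1+\gamma)}{c\gamma},\qquad \dot H=-\varepsilon H^2,\qquad \varepsilon=\frac{m}{2(1+\gamma)} .
\end{equation}

\subsection{Models with $\Lambda\sim H^2$ and $\Lambda\sim\ddot\ell/\ell$}

Let an admissible solution obey (A) and (B). Then $\dot H=-\varepsilon H^2$ with $\varepsilon=1-\alpha/\beta$. So $H\propto\ell^{-\varepsilon}$ along each flow line, and (H3) gives $\varepsilon>0$. Equation (\ref{energy}) becomes
\[
\frac{d\Omega}{d\ln\ell}=\frac{m\alpha}{c}-(m-2\varepsilon)\Omega .
\]
We have $\Omega>0$, and $\ln\ell\to-\infty$ towards the past. If $m\le2\varepsilon$, the right side is at least $m\alpha/c>0$, and $\Omega$ would become negative in the past. Hence $m>2\varepsilon$, and $\Omega=\Omega_*+C\ell^{\,2\varepsilon-m}$, where $C$ is constant on each flow line and $\Omega_*$ is the equilibrium value. Positivity as $\ell\to0$ requires $C\ge0$. Therefore
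\begin{equation}\label{AB}
\Omega\ \ge\ \Omega_*=\frac{m\alpha}{c\,(m-2+2\alpha/\beta)}\qquad\mbox{on }M,
\end{equation}
and the denominator is positive.

\section{Equivalence of the Three Forms and Rigidity}

Equations (\ref{AC}) and (\ref{AB}) reduce the comparison of the laws to a question about $\Omega$. The following theorem answers it. It assumes no decay law and no equation of state.

\begin{theorem}\label{T1}
For an admissible solution of Eq.~(\ref{EE}) the following hold.
\begin{itemize}
\item[(i)] The past of every Cauchy surface contains a point where $\Omega\le1$.
\item[(ii)] If $\Omega\ge1$ everywhere, the solution is a flat RW model.
\end{itemize}
\end{theorem}

The proof is given in Sections 5 and 6. We first deduce the result on the decay laws.

\begin{theorem}\label{T2}
Let an admissible solution obey law (A).
\begin{itemize}
\item[(a)] If it also obeys (C), then $\alpha\le c\gamma/(1+\gamma)$.
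\item[(b)] If it also obeys (B), then $\alpha(m-2c/\beta)\le c(m-2)$.
\end{itemize}
In each case equality holds if and only if the solution is a flat RW model.
\end{theorem}

\begin{proof}
In case (a) let $\Omega_*$ be the constant value of $\Omega$ in Eq.~(\ref{AC}). In case (b) take $\Omega_*$ from Eq.~(\ref{AB}). In both cases $\Omega\ge\Omega_*$ on $M$, and the asserted inequality is $\Omega_*\le1$. If $\Omega_*\ge1$, Theorem \ref{T1}(ii) shows that the model is flat RW. Then $\Omega\equiv1$, so $\Omega_*=1$. Conversely, a flat RW model gives equality by Eq.~(\ref{match}).
\end{proof}

In five dimensions Eq.~(\ref{old}) is thus the equality case of
\begin{equation}\label{five}
\alpha\le\frac{6\gamma}{1+\gamma},\qquad \alpha\Big(1+\omega-\frac3\beta\Big)\le3(1+2\omega).
\end{equation}

The rigidity extends to nonlinear laws. Call $\Lambda=F_1(H)$ and $\Lambda=F_2(8\pi\rho)$ \emph{matched} if $F_2$ is injective and $F_1(H)=F_2\big(cH^2-F_1(H)\big)$ on the domain of $F_1$. This says that the flat Friedmann equation turns the first law into the second. For example, the running vacuum law $\Lambda=\Lambda_0+\alpha H^2$ with $0<\alpha<c$ is matched with $\Lambda=(c\Lambda_0+8\pi\alpha\rho)/(c-\alpha)$.

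\begin{corollary}
For any equation of state, an admissible solution obeying two matched laws is a flat RW model.
\end{corollary}

\begin{proof}
Injectivity of $F_2$ gives $8\pi\rho=cH^2-\Lambda$. So $\Omega\equiv1$, and Theorem \ref{T1}(ii) applies.
\end{proof}

\section{Comoving Slices Near the Big Bang}

\subsection{Geometry of tilted slices}

Choose a smooth time function $\tau:M\to\mathbb R$, with timelike gradient, whose level sets are Cauchy surfaces \cite{BS}. Each flow line meets each level set once. Labelling the flow lines by $x\in\Sigma$ gives $M=\mathbb R\times\Sigma$ and
\begin{equation}\label{metric}
g=-N^2(d\tau-A_i\,dx^i)^2+h_{ik}\,dx^idx^k,\qquad u=N^{-1}\partial_\tau .
\end{equation}
The coefficients depend on $(\tau,x)$. Fix a background metric on $\Sigma$ with measure $dx$, and normalize $\ell$ so that $\ell^n dx$ is the volume element of $h$.

A \emph{slice} is a smooth spacelike graph $\tau=z(x)$ over $\Sigma$. Put $b=N(dz-A)$. The induced metric $\bar g$, the Lorentz factor $W=-g(u,\nu)$ and the volume element $dS$ of the slice are
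\begin{equation}\label{graph}
\bar g=h-b\otimes b,\qquad |b|_h<1,\qquad W=(1-|b|_h^2)^{-1/2},\qquad dS=W^{-1}\ell^n dx .
\end{equation}
The covector of $\nu$ is $-NW(d\tau-dz)$. So in a chart the second fundamental form is
\begin{equation}\label{second}
K_{ik}=NW\big(\partial_i\partial_kz+\Gamma_{ik}(x,z,dz)\big),
\end{equation}
where $\Gamma_{ik}$ is a polynomial in $dz$ whose coefficients are Christoffel symbols of $g$.

Let $\sigma$ be the trace-free part of $K_{ik}$, and let $R$ be the scalar curvature of $\bar g$. Since $G(\nu,\nu)=\mu+(\mu+P)(W^2-1)$, the Gauss equation reads
\begin{align}
R&=V+\frac{n-1}{n}(\theta^2-K^2),\label{gauss}\\
V&=\frac{n-1}{n}(\Omega-1)\theta^2+2(\mu+P)(W^2-1)+|\sigma|_{\bar g}^2 .\label{V}
\end{align}
Where $\Omega\ge1$, all three terms of $V$ are non-negative.

On a hypersurface orthogonal to $u$ we have $K=\theta$. If also $\sigma=0$, the Codazzi equation reduces to $(n-1)DH=0$. We conclude:
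\begin{equation}\label{codazzi}
\begin{minipage}{0.82\textwidth}
on a connected hypersurface orthogonal to $u$ with $\sigma=0$ and $\Omega=1$, both $H$ and $\mu$ are constant.
\end{minipage}
\end{equation}

We measure the tilt of a slice $S$ by
\begin{equation}\label{tilt}
\E(S)=\int_S(W-1)\,dS=\int_\Sigma(1-W^{-1})\,\ell^n dx\ \ge0 .
\end{equation}
It vanishes exactly when $S$ is orthogonal to $u$. It is the flux of $u$ through $S$ minus the volume of $S$. Hence, for slices $S_s$ moving with normal speed $\xi$, the divergence theorem and the first variation of volume give
\begin{equation}\label{var}
\frac{d}{ds}\E(S_s)=\int_{S_s}(\theta-K)\,\xi\,dS .
\end{equation}
The critical slices of $\E$ have $K=\theta$, which removes the last term in Eq.~(\ref{gauss}). This use of prescribed mean curvature is a Lorentzian analogue of Gromov's $\mu$-bubbles \cite{Gromov}.

We need two known results.

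\medskip\noindent{\bf Scalar curvature} (Kazdan and Warner, Bourguignon; see \cite{KW} and \cite[Ch.~4]{Besse}). Let $\Sigma$ be as in (H1). Every metric on $\Sigma$ with $R\ge0$ is Ricci-flat. For every metric on $\Sigma$ there is a smooth $\varphi>0$ with
\begin{equation}\label{yamabe}
\int_\Sigma\Big(\frac{4(n-1)}{n-2}|d\varphi|^2+R\varphi^2\Big)dS\le0 .
\end{equation}
One can take the first eigenfunction of the conformal Laplacian, since a positive first eigenvalue would give a conformal metric with $R>0$.

\medskip\noindent{\bf Prescribed mean curvature} (Gerhardt \cite[Theorem 2.2 and its proof in Sections 2--5]{Ger}, with the time orientation reversed). Let $S_-$ and $S_+$ be smooth compact spacelike Cauchy surfaces, with $S_-$ strictly in the past of $S_+$. Let $f$ be smooth, with $K>f$ on $S_-$ and $K<f$ on $S_+$. Then the flow from $S_-$ with velocity $(K-f)\nu$ exists for all parameter values, stays between $S_-$ and $S_+$, and preserves $K\ge f$. It converges in $C^2$ to a smooth slice with $K=f$. No energy condition is required.

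\medskip
Call a slice a \emph{Friedmann slice} if it is orthogonal to $u$ and Ricci-flat, with $\sigma=0$ and $\Omega=1$. By (\ref{codazzi}), $H$ and $\mu$ are constant on it.

\begin{lemma}\label{L1}
A slice on which $\Omega\ge1$ and $|K|\le\theta$ is a Friedmann slice. In particular $K=\theta$ on it.
\end{lemma}

\begin{proof}
Equation (\ref{gauss}) gives $R\ge V\ge0$. So the slice is Ricci-flat, and every term of $V$ vanishes.
\end{proof}

\subsection{Existence of a Friedmann slice}

\begin{proposition}\label{P1}
If an admissible solution has $\Omega\ge1$ for $\tau\le\tau_0+1$, then the region $\tau\le\tau_0$ contains a Friedmann slice.
\end{proposition}

\begin{proof}
We may take $\tau_0=0$. By Eq.~(\ref{cons}), $\mu$ decreases along the flow lines. By (H3) and $\mu\ge cH^2$, it tends to infinity in the past along each of them. Dini's theorem, applied to $1/\mu$, gives
\begin{equation}\label{blow}
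\min_{x\in\Sigma}\mu(\tau,x)\to\infty\qquad(\tau\to-\infty).
\end{equation}

\emph{Step 1. Slices of small tilt.} For $j\ge2$ choose a spacelike Cauchy surface $S_j$ in $\{\tau\le-j\}$ with $K\ge0$. Since $\ell$ increases along the flow lines, dominated convergence gives
\[
\E(S_j)\le\int_\Sigma\ell^n(-j,x)\,dx\to0 .
\]
Fix a smooth function $\psi(\tau)$ that vanishes for $\tau\le0$ and is positive for $\tau>0$. Take $\psi(1)$ so large that $K<\theta+\psi$ on $\{\tau=1\}$. Choose smooth functions $\chi_j:M\to[-1,1]$ that equal $-1$ on $S_j$ and equal $1$ outside a thin neighbourhood of $S_j$. We take this neighbourhood inside $\{\tau<1-j\}$, and so thin that $\int_M(1-\chi_j)\theta\,d{\rm vol}\le1/j$. Put
\[
f_j=\chi_j\theta+\psi .
\]

Gerhardt's theorem applies between $S_j$ and $\{\tau=1\}$. It gives a slice $\Sigma_j=\{\tau=z_j(x)\}$ with $K=f_j$. Along the flow $\xi=K-f_j\ge0$, so the integrand in Eq.~(\ref{var}) is at most $(\theta-f_j)\xi$. The flow sweeps out the region $U_j$ between $S_j$ and $\Sigma_j$ monotonically. Integration gives
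\begin{equation}\label{small}
\E(\Sigma_j)+\int_{U_j}\psi\,d{\rm vol}\ \le\ \E(S_j)+\frac1j\ \longrightarrow\ 0 .
\end{equation}
If some $\Sigma_j$ lies in $\{\tau\le0\}$, then $|K|\le\theta$ on it and Lemma \ref{L1} finishes the proof. We therefore assume that $\max z_j>0$ for all $j$.

\emph{Step 2. The limit is orthogonal to the fluid.} The bound $|b|_h<1$ controls $dz_j$ wherever $z_j$ lies in a fixed compact interval. So for each $T>0$ the functions $\max(z_j,-T)$ are uniformly Lipschitz on $\Sigma$. After passing to a diagonal subsequence, there is a continuous $z:\Sigma\to[-\infty,1]$ such that $\max(z_j,-T)\to\max(z,-T)$ uniformly for every $T$.

If $z$ were positive somewhere, the integrals of $\psi$ in Eq.~(\ref{small}) would stay bounded away from zero. Hence $\max z=0$. Put
\[
Z=\{z=0\},\qquad O=\{z>-\infty\}.
\]
The set $Z$ is compact and non-empty, and $O$ is open.

Since $1-W^{-1}\ge|b|_h^2/2$, Eq.~(\ref{small}) gives $b_j\to0$ in $L^2_{\rm loc}(O)$. Thus the locally Lipschitz function $z$ satisfies $\partial_iz=A_i(z,x)$ on $O$, and by iteration it is smooth there. Its graph $L$ over $O$ is orthogonal to $u$. Passing to a further subsequence, we have
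\begin{equation}\label{ae}
dz_j\to dz,\qquad W_j\to1\qquad\mbox{almost everywhere on }O.
\end{equation}

If $O=\Sigma$, then $L$ is a slice in $\{\tau\le0\}$ with $K=\theta$, and Lemma \ref{L1} finishes the proof. It remains to exclude $O\ne\Sigma$, the case in which $L$ runs into the singularity.

Suppose $O\neq\Sigma$. Only finitely many components of $O$ meet $Z$. Let $O'$ be one of them. Its boundary is non-empty and $z\to-\infty$ there. By Eq.~(\ref{blow}), $\mu$ is unbounded on the part of $L$ over $O'$. By (\ref{codazzi}), there is therefore a point $x'\in O'$ over which $L$ has $\Omega>1$ or $\sigma\ne0$.

Choose a connected open set $Y$, with smooth boundary and compact closure in $O'$, that contains $x'$ and the compact set $Z\cap O'$. Over $Y$ the graphs $\Sigma_j$ eventually stay in a fixed compact subset of $M$, and $f_j-\theta=\psi(z_j)\to0$ uniformly on them.

\emph{Step 3. A uniform lower bound.} We claim that there is $\kappa>0$ such that, for all large $j$ and all smooth $\varphi$ on $\Sigma$,
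\begin{equation}\label{coercive}
\int_Y\big(|d\varphi|^2_{\bar g_j}+V_j\varphi^2\big)\,dS_j\ \ge\ \kappa\int_Y\varphi^2dx .
\end{equation}
The index $j$ refers to $\Sigma_j$. We have no uniform bound on $W_j$, and we use the tilt term in $V_j$ in its place.

If the claim fails, then along a subsequence there are $\varphi_j$ such that $w_j=\varphi_j^2$ has mean value $1$ on $Y$ and the left side of (\ref{coercive}) tends to zero. On the compact set in question, $N$, $\ell$ and $\mu+P$ are bounded above and below by positive constants, and $h$ is comparable to the background metric. Also $\bar g_j\le h$, so $\bar g_j$-norms of covariant tensors dominate their $h$-norms. Equations (\ref{graph}) and (\ref{V}) then give
\[
\int_Y\frac{|d\varphi_j|^2}{W_j}\,dx\to0,\qquad \int_Y(W_j-1)w_j\,dx\to0 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{BV}
\int_Y|dw_j|\,dx\le2\Big(\int_Y\frac{|d\varphi_j|^2}{W_j}\,dx\Big)^{1/2}\Big(\int_YW_jw_j\,dx\Big)^{1/2}\to0 .
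\end{equation}
The $L^1$ Poincar\'e inequality gives $w_j\to1$ in $L^1(Y)$, and we may assume convergence almost everywhere. Fatou's lemma, applied to the first term of $V_j$ with the help of (\ref{ae}), shows that $\Omega=1$ on $L$ over $Y$.

For the shear, work in a small coordinate ball around $x'$. By Eq.~(\ref{second}),
\[
\sigma_j=NW_j\,(\partial^2z_j+B_j),\qquad B_j=\Gamma(x,z_j,dz_j)-\frac{f_j\,\bar g_j}{nNW_j}.
\]
The matrices $B_j$ are uniformly bounded. By (\ref{ae}) they converge almost everywhere to the matrix $B$ for which the shear of $L$ is $N(\partial^2z+B)$. Since $W_j\ge1$,
\[
\int w_j|\partial^2z_j+B_j|^2dx\le{\rm const}\int w_j|\sigma_j|^2_{\bar g_j}\,dS_j\to0 .
\]
The integrals of $w_j$ are bounded, so $w_j(\partial^2z_j+B_j)\to0$ in $L^1$. Now write
\[
\partial(w_j\,\partial z_j)=\partial w_j\otimes\partial z_j+w_j(\partial^2z_j+B_j)-w_jB_j .
\]
The gradients $\partial z_j$ are uniformly bounded. Hence, by Eq.~(\ref{BV}), the right side tends to $-B$ in $L^1$, while $w_j\partial z_j\to\partial z$ in $L^1$. It follows that $\partial^2z+B=0$. So $L$ has both $\sigma=0$ and $\Omega=1$ over $x'$. This contradicts the choice of $x'$ and proves (\ref{coercive}).

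\emph{Step 4. Contradiction with the topology.} Let $Y_*$ be the union of the finitely many disjoint sets $Y$, and let $\kappa$ be the smallest of their constants. We have $z<0$ on the compact set $\Sigma\setminus Y_*$. So for large $j$ we have $z_j<0$ there, and hence $|f_j|\le\theta$ and $R_j\ge0$. On $Y_*$, Eq.~(\ref{gauss}) gives $R_j-V_j\to0$ uniformly. Therefore, for large $j$ and every smooth $\varphi>0$,
\[
\int_\Sigma\Big(\frac{4(n-1)}{n-2}|d\varphi|^2_{\bar g_j}+R_j\varphi^2\Big)dS_j\ \ge\ \frac\kappa2\int_{Y_*}\varphi^2dx>0 .
\]
This contradicts Eq.~(\ref{yamabe}). Hence $O=\Sigma$.
\end{proof}

Since $\Omega=1$ on a Friedmann slice, Proposition \ref{P1} proves Theorem \ref{T1}(i).

\section{Recovery of the Robertson Walker Metric}

We cannot pass from one slice to the whole space time by uniqueness for the Cauchy problem, because no equation of state is assumed. We construct a foliation instead, adapting a method used for area minimizing surfaces (see Cai and Galloway \cite{CG} and Bray, Brendle and Neves \cite{BBN}).

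\begin{proposition}\label{P2}
Let an admissible solution have $\Omega\ge1$ everywhere. Then the future of any Friedmann slice $S$ has the form (\ref{RW}), with $S$ a level set of $t$.
\end{proposition}

\begin{proof}
For a small function $\phi$ on $S$, let $S(\phi)$ be obtained by moving each point $x$ along its flow line for proper time $\phi(x)$. The variation formula for the mean curvature and Raychaudhuri's equation give, on $S$,
\begin{align*}
\delta K&=\Delta\phi-\big(K_{ik}K^{ik}+\Ric(u,u)\big)\phi,\\
\delta\theta&=\big(\mathrm{div}\,\dot u-K_{ik}K^{ik}-\Ric(u,u)\big)\phi ,
\end{align*}
where $\Ric$ is the Ricci tensor of $g$. Since $\mu$ is constant on $S$, Eq.~(\ref{cons}) gives $\dot u=D\ln\zeta$ there, with $\zeta=1/(\mu+P)>0$. As $\dot u$ is orthogonal to $u$ throughout $M$,
\[
\mathrm{div}\,\dot u=\mathrm{div}_S\,\dot u+|\dot u|^2=\frac{\Delta\zeta}{\zeta}\qquad\mbox{on }S.
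\]
The linearization of $K-\theta$ is therefore
\[
\mathcal L\phi=\Delta\phi-\frac{\Delta\zeta}{\zeta}\,\phi=\zeta^{-1}\mathrm{div}_S\big(\zeta^2D(\phi/\zeta)\big).
\]
This operator is self-adjoint, and its kernel is spanned by $\zeta$.

Consider the map
\[
(\phi,\lambda)\mapsto\Big((K-\lambda\theta)|_{S(\phi)},\ \int_S\phi\,dS\Big)
\]
from a neighbourhood of $(0,1)$ in $C^{2,1/2}\times\mathbb R$ to $C^{0,1/2}\times\mathbb R$. Its derivative at $(0,1)$ is $(\phi,\lambda')\mapsto(\mathcal L\phi-\lambda'\theta,\int\phi)$. This is invertible, because $\int\zeta\theta>0$ and $\int\zeta>0$. The inverse function theorem and elliptic regularity give a smooth family of slices $S_s=S(\phi_s)$ with
\[
K=\lambda_s\theta,\qquad \int_S\phi_s\,dS=s,\qquad \lambda_0=1,\qquad \partial_s\phi_s|_{s=0}=\zeta\Big/\!\int_S\zeta\,dS>0 .
\]
For small $s\ge0$ these slices foliate a future neighbourhood of $S$, with normal speed $\xi>0$.

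Lemma \ref{L1} excludes $0<\lambda_s<1$, so $\lambda_s\ge1$ for small $s$. Equation (\ref{var}) then gives
\[
\frac{d}{ds}\E(S_s)=(1-\lambda_s)\int_{S_s}\theta\,\xi\,dS\le0 .
\]
But $\E(S_0)=0$ and $\E\ge0$. So each $S_s$ with small $s\ge0$ is orthogonal to $u$, and by Lemma \ref{L1} it is a Friedmann slice.

In comoving coordinates we now have $g=-\xi^2ds^2+\bar g_s$ and $\partial_s\bar g_s=2\xi H\bar g_s$. Thus $\bar g_s=e^{2\eta}\bar g_0$ with $\partial_s\eta=\xi H$. Both metrics have zero scalar curvature, so $e^{(n-2)\eta/2}$ is harmonic on the closed manifold $(S,\bar g_0)$. Hence $\eta$ depends only on $s$. So does $H$, and therefore so does $\xi$. Setting $dt=\xi\,ds$, with $t=0$ on $S$, gives the form (\ref{RW}) for small $t\ge0$.

Let $[0,t_*)$ be the largest interval on which this form holds, and suppose $t_*<\infty$. By (H2), the flow of $u$ carries $S$ in proper time $t_*$ to a smooth graph over $\Sigma$. By continuity this graph is orthogonal to $u$, so it is a Friedmann slice by Lemma \ref{L1}. The argument above then extends (\ref{RW}) beyond $t_*$. Hence $t_*=\infty$.
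\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By Proposition \ref{P1} there is a Friedmann slice in $\{\tau\le\tau_0\}$ for every $\tau_0$. The futures of these slices exhaust $M$, and each has the form (\ref{RW}) by Proposition \ref{P2}. In such a region every slice orthogonal to $u$ is a level set of $t$. So the descriptions agree on overlaps, up to a shift of $t$ and a constant rescaling of $g_0$. They combine to give (\ref{RW}) on all of $M$.
\end{proof}

\section{Age and Deceleration Parameter}

In both cases of Theorem \ref{T2} we have $\dot H=-\varepsilon H^2$ with a constant $\varepsilon>0$. By Section 3, the inequality of that theorem is in both cases equivalent to
\[
\varepsilon\le\frac{m(c-\alpha)}{2c}.
\]
In particular $\alpha<c$. Since $H\to\infty$ at the big bang, the proper time elapsed along a flow line is $t=1/(\varepsilon H)$. The deceleration parameter is $q=-\ell\ddot\ell/\dot\ell^2=\varepsilon-1$. With $\Omega_\Lambda=\alpha/c$ we obtain, at every event,
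\begin{equation}\label{age}
Ht\ge\frac{2}{n(1+\omega)(1-\Omega_\Lambda)},\qquad q\le\frac{n(1+\omega)(1-\Omega_\Lambda)}{2}-1 .
\end{equation}
Equality at a single event forces the whole model to be flat RW. For $n=4$ the first bound is $Ht\ge3/[(6-\alpha)(1+\omega)]$. So the age found in \cite[Eq.~(23)]{PKPO} is the smallest possible in this class.

\section{Examples}

\subsection{Strict inequality and the role of topology}

Let $r>0$ with $r\ne1$. Let $(X,g_X)$ be a closed three dimensional space of constant curvature with $\Ric(g_X)=(r-1)(r+2)g_X$. Consider the KK metric with a periodic extra coordinate $y$,
\begin{equation}\label{ex}
g=-dt^2+t^2g_X+t^{2r}dy^2,\qquad u=\partial_t .
\end{equation}
Here $H=(r+3)/4t$. The spatial part of the Ricci tensor of $g$ is $r(r+2)t^{-2}$ times the spatial metric, and $G(u,u)=3r(r+3)/2t^2$. So Eq.~(\ref{EE}) holds for dust with
\[
8\pi\rho=\frac{3r}{t^2},\qquad \Lambda=\frac{3r(r+1)}{2t^2},\qquad \Omega=\frac{4r}{r+3}.
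\]
All three laws hold, with
\[
\alpha=\frac{24r(r+1)}{(r+3)^2},\qquad \beta=\frac{r+3}{r-1}\,\alpha,\qquad \gamma=\frac{r+1}{2}.
\]

For $r<1$ the space $X$ is hyperbolic. The model is admissible, and both inequalities (\ref{five}) are strict. Thus the three laws can hold together without Eq.~(\ref{old}), and every value $0<\Omega<1$ occurs.

For $r>1$ take $X=S^3$. All hypotheses hold except the topological one, and both inequalities (\ref{five}) fail. That hypothesis therefore cannot be dropped.

\subsection{The role of the big bang}

The constraints on a single slice do not bound the comoving $\Omega$. Let $\Sigma$ be the product of a compact Heisenberg nilmanifold and $T^{n-3}$, which admits no metric of positive scalar curvature \cite{GL}. Take an invariant orthonormal frame whose only non-zero bracket is $[e_1,e_2]=\delta e_3$, so that $R=-\delta^2/2$. Choose the data
\[
K_{ik}\,e^i\otimes e^k=\bar g+\delta(e^2\otimes e^3+e^3\otimes e^2),\qquad u=W(\nu+ve_1),\qquad v^2=\tfrac12 .
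\]
With the appropriate sign of $v$, the constraints are solved by
\[
\mu+P=\frac{\delta^2}{\sqrt2},\qquad \mu=c-\frac54\delta^2-\frac{\delta^2}{\sqrt2}.
\]
For small $\delta>0$ these are data for dust obeying (C), with $dP/d\mu=P/\mu\to-1$ as $\delta\to0$. The homogeneous field equations are ordinary differential equations, and they are regular because $1-v^2\,dP/d\mu\neq0$. Equations (\ref{cons}) give $(1-v^2\,dP/d\mu)\,\theta=W(n-v^2)$ on the initial slice. Hence
\[
\Omega\to\frac98\Big(\frac{n}{n-1/2}\Big)^2>1\qquad(\delta\to0).
\]
So $\Omega>1$ throughout a short expanding slab. Theorem \ref{T1}(i) is thus a global statement, and does not follow from the Gauss equation on one slice.

\subsection{The pair $\Lambda\sim\ddot\ell/\ell$ and $\Lambda\sim\rho$}

Law (A) cannot be left out of the rigidity statement. In an RW model of any spatial curvature, law (C) gives $\ddot a/a=(1-\varepsilon)\mu/c$ with $\varepsilon=m/[2(1+\gamma)]$. If $\varepsilon\ne1$, then (B) holds with the same $\beta$ as in the flat case. The expanding models of this kind with closed hyperbolic sections are admissible and are not flat.

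\section{Discussion}

We have determined how far the equivalence of $\Lambda\sim H^2$ with the other two laws extends among admissible models. With the parameters related as in \cite{RMM,PKPO}, the first law shares with either of the others only its flat RW solutions. This holds in every dimension $n+1\ge4$, with no restriction on the size of the inhomogeneity, shear or rotation. For general parameters the known relations become sharp inequalities, and the known age becomes a sharp lower bound.

Theorem \ref{T1} also applies when $\Lambda$ is constant or zero. For example, an admissible perfect fluid universe on a torus is either exactly RW or contains an open region in which comoving observers measure $\Omega<1$.

The results on the decay laws use the reading of $\dot a/a$ as the expansion rate of the fluid. Other covariant extensions of the laws define different theories. We have not treated non-compact spatial sections, and we do not know whether the slices with $K\ge0$ in (H3) can be dispensed with.

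\end{document}
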